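\documentclass{amsproc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\AAA}{\mathbf{A}}
\newcommand{\GG}{\mathbf{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\frd}{\mathfrak{d}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Inversion of Adjunction for Arbitrary Log Canonical Centers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

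\section{Introduction}

Induction on dimension in birational geometry rests on comparing a pair with the pairs that it induces on its log canonical centers. The sharpest comparison, conjectured for divisors by Shokurov and Koll\'ar \cite[17.3]{K+}, is an equality of minimal log discrepancies. In higher codimension, Ein and Musta\c{t}\u{a} \cite[Theorem 1.1]{EM2} and Kawakita \cite{Ka2} proved that
\begin{equation}\label{EM}
\mld(W;A,cX+Y)=\mld\big(W;X,\tfrac1rV(J_r)+Y|_X\big)
\end{equation}
when $A$ is nonsingular and $X$ is a normal $\QQ$--Gorenstein subvariety of codimension $c$. Here $J_r$ measures the failure of $X$ to be locally a complete intersection. The boundary $cX$ makes $X$ a log canonical center of a very special kind. Our purpose is to allow any boundary and any center. We also show that on a singular ambient variety the equality can fail only because of divisors centered in the singular locus.

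Varieties are quasi-projective over an algebraically closed field $k$ of characteristic zero. A pair $(A,\Delta)$ consists of a normal variety and an effective $\RR$--divisor such that $K_A+\Delta$ is $\RR$--Cartier. Suppose that it is log canonical (lc), take a log resolution $A'\to A$, and let $K_{A'}+\Delta'$ be the pull-back of $K_A+\Delta$. An \emph{lc stratum} is an irreducible component $S$ of an intersection of divisors having coefficient one in $\Delta'$. Adjunction defines a divisor $\Delta_S$, possibly with negative coefficients, by $K_S+\Delta_S=(K_{A'}+\Delta')|_S$.

The lc centers are the images of the lc strata. If $S$ is birational to a divisor on $A$, then $\Delta_S$ corresponds to the usual different. The minimal strata over a given center give its source in the sense of \cite[\S 4.5]{Ko}. We write $\mld(W;S,\Delta_S)$ for the infimum of the log discrepancies of the divisors over $S$ whose image lies in $W$.

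\begin{theorem}\label{thm1}
Let $(A,\Delta)$ be an lc pair, $S$ an lc stratum, and $W$ a nonempty proper closed subset of the image of $S$ in $A$. Then
$$\mld(W;A,\Delta)=\mld(W;S,\Delta_S)$$
in each of the following cases:
\begin{enumerate}
\item[i)] $A$ is nonsingular or, more generally, locally a complete intersection.
\item[ii)] The crepant pull-back of $\Delta$ to some projective resolution of $A$ is effective. For example, this holds if $A$ has a projective crepant or small resolution.
\item[iii)] $\mld(W;A,\Delta)\leq1$.
\item[iv)] $S$ is a divisor over $A$, and it is the only divisor of log discrepancy zero for some lc pair $(A,\Gamma)$.
\end{enumerate}
\end{theorem}

The first three cases come from the following theorem, in which neither the lc pair nor the stratum is restricted. One may take $f$ to be the identity.

\begin{theorem}\label{thm2}
Let $(A,\Delta)$ be an lc pair and $f\colon A\to T$ a projective morphism with $f_*\OO_A=\OO_T$ and $K_A+\Delta\sim_{\RR,f}0$. If $S$ is an lc stratum and $W$ is a nonempty proper closed subset of its image in $T$, then
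$$\mld(f^{-1}W;A,\Delta)=\min\big\{\mld(W;S,\Delta_S),\ \mld(f^{-1}W\cap A_{\rm sing};A,\Delta)\big\},$$
where the minimal log discrepancy along the empty set is $\infty$.
\end{theorem}

Formula (\ref{EM}) is the case of Theorem~\ref{thm1} in which $S$ is obtained by blowing up $X$. It therefore extends to singular ambient varieties. The ideal $\frd_r$ below is defined in the Appendix, and for nonsingular $A$ it has the same integral closure as $J_r$.

\begin{corollary}\label{cor}
Let $X$ be a normal closed subvariety of codimension $c\geq 1$ of a normal variety $A$, with $rK_A$ and $rK_X$ Cartier and $X\not\subseteq A_{\rm sing}$. Let $Y=\sum q_iY_i$, where $q_i\in\RR_{\geq0}$ and the closed subschemes $Y_i$ do not contain $X$. Suppose that $A$ is locally a complete intersection, or that $A$ has a projective resolution with $K_{A'/A}\leq 0$, or that $(X,\frac1rV(\frd_r))$ is klt. Then for every proper closed subset $W$ of $X$,
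$$\mld(W;A,cX+Y)=\mld\big(W;X,\tfrac1rV(\frd_r)+Y|_X\big).$$
\end{corollary}

Most earlier results concern divisors on $A$. For these, case i) is due to Ein, Musta\c{t}\u{a} and Yasuda \cite{EMY}, \cite{EM1}, and for values smaller than one see \cite[Proposition 3.2]{NS3} and its references. Nakamura and Shibata treated klt divisors on quotient singularities \cite{NS1} and normal Cartier divisors on fourfolds \cite{NS3}. For general centers, Hacon \cite{Ha} and Fujino--Hashizume \cite{FH} proved inversion of adjunction for log canonicity.

Gongyo, Nakamura and Shibata \cite{GNS} recently deduced the case of divisors on dlt pairs from the lower semicontinuity of minimal log discrepancies. Proofs of semicontinuity have been announced by Landi \cite{La} and by J.~Liu, who also deduces the plt case (see \cite{GNS}). Case iv) essentially follows from those works, and we include it because our method gives an independent proof. The main new results are Theorem~\ref{thm2} and cases i) and ii), which need no hypothesis of plt type.

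The equality in Theorem~\ref{thm1} is false for general pairs, as Nakamura and Shibata discovered \cite{NS2}. Example~\ref{ex1} shows that the bound in iii) is optimal, and that i) does not extend to Gorenstein terminal singularities. We do not give a necessary and sufficient condition for equality.

Our proof, like that in \cite{EM2}, cuts a family of arcs by a controlled number of equations. We do this on the degeneration of $A$ defined by an lc place, a construction familiar from K-stability \cite{LX} and related to the one in \cite{GNS}. Its total space is singular even if $A$ is not, so we replace jet schemes by a variant of Drinfeld's finite-dimensional model \cite{Dr}. The other ingredient is a smoothing theorem for arcs on klt singularities, which we prove by adapting Mori's use of the Frobenius morphism \cite{Mo}. It is a local counterpart of the recent results of Xu \cite{Xu} and Chen--Tseng \cite{CT} on rational curves in smooth loci of Fano varieties, which we do not use.

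We construct the model in \S 2 and estimate dimensions in it in \S 3. The Smoothing Theorem is proved in \S 4, and the basic inequality for log discrepancies in \S 5. Theorems~\ref{thm1} and~\ref{thm2} are proved in \S 6, and Corollary~\ref{cor} in the Appendix.

\section{Multi-arcs: construction and basic properties}

In \S 2 and \S 3 the field $k$ may have any characteristic. Let $X$ be a normal affine variety of dimension $n$. We fix a closed embedding $X\subseteq\AAA^n\times\AAA^{n'}$ with coordinates $(x,y)$, elements $P_1,\ldots,P_{n'}$ of the ideal $I_X$, and a polynomial $g\notin I_X$ such that
\begin{equation}\label{coord}
\det(\partial P/\partial y)\ \text{divides}\ g,\qquad g\cdot I_X\subseteq(P_1,\ldots,P_{n'}).
\end{equation}
Then $x\colon X\to\AAA^n$ is \'etale where $g\neq0$. Given a nonsingular point of $X$, not necessarily closed, we can arrange that $g$ is nonzero there and vanishes on any prescribed closed subset missing that point. Indeed, choose $x$ \'etale at the point, choose the $P_i$ to generate $I_X$ there, and clear denominators.

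Let $B$ be a point or a nonsingular affine curve, with a closed point $b$. Let $\cR$ be an $\OO(B)[t]$--algebra that is free of rank $d$, with a fixed basis and with norm $\Nm$. Outside \S 4 we will need only $B=\Spec k$ and $\cR=k[t]$.

Given an $\OO(B)$--algebra $R$ and a monic $q\in R[t]$ of degree $e$ with $q(0)=0$, let $\Lambda$ be the $q$--adic completion of $\cR\otimes_{\OO(B)}R$. Note that $q$ is a nonzerodivisor in $\Lambda$. A \emph{multi-arc} of degree $e$ over $R$ consists of such a $q$ and a morphism $\gamma\colon\Spec\Lambda\to X$ satisfying
\begin{equation}\label{multi}
t\cdot\Nm(g(\gamma))=q\cdot(\text{unit}).
\end{equation}
When $\cR=k[t]$ and $R$ is an algebraically closed field, $\gamma$ is a collection of ordinary arcs, one at each root of $q$.

A \emph{multi-jet} of level $l\geq3$ is defined in the same way, working modulo $q^l$. Condition (\ref{multi}) says that $q/t$ divides $\Nm(g(\gamma))$, which amounts to $e-1$ equations, and that the quotient is invertible modulo $q$. Thus multi-jets are parametrized by an affine $B$--scheme of finite type $J=J_{e,l}$. We put $D=dle$, the rank of $\Lambda/q^l$ over $R$. Every element of $\Lambda/q^l$ has a unique \emph{polynomial lift}, whose coordinates in our basis are polynomials in $t$ of degree less than $le$.

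\begin{lemma}\label{newton}
For every multi-jet $(q,\gamma)$ there is a unique multi-arc $(q,\gamma^\sharp)$ such that $x(\gamma^\sharp)$ is the polynomial lift of $x(\gamma)$ and $y(\gamma^\sharp)\equiv y(\gamma)$ modulo $q^{l-1}$.
\end{lemma}

\begin{proof}
Let $x$ be the polynomial lift and $y_0$ any lift of $y(\gamma)$. By (\ref{multi}), $g(x,y_0)$ divides $q$ in $\Lambda$. Hence there is a matrix $C$ whose product on either side with $\frac{\partial P}{\partial y}(x,y_0)$ is $q\cdot{\rm Id}$. By Taylor's formula, the system $P(x,y_0+q^{l-1}v)=0$ is equivalent to
$$v=-q^{-l}CP(x,y_0)-q^{l-2}CQ(v),$$
where $Q$ is a vector of polynomials over $\Lambda$. Since $l\geq3$, this has a unique solution. The resulting $(x,y)$ still satisfies (\ref{multi}). In particular $g(x,y)$ is a nonzerodivisor, so $I_X$ vanishes at $(x,y)$ by (\ref{coord}).
\end{proof}

Truncating $\gamma^\sharp$ defines a morphism $\rho\colon J\to J$ with $\rho^2=\rho$. Its fixed locus $M$ is closed, and it parametrizes the multi-arcs for which $x(\gamma)$ is a polynomial lift. This is our finite-dimensional model.

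If $j\in\OO(X)$ divides a power of $g$ and $\gamma$ is a multi-arc over a field, we put $\ell_\gamma(j)=\dim\Lambda/(j(\gamma))$.

\begin{lemma}\label{length}
The function $\gamma\mapsto\ell_\gamma(j)$ is locally constant on $M$.
\end{lemma}

\begin{proof}
Write $jj'=g^a$. Both $\ell_\gamma(j)$ and $\ell_\gamma(j')$ are fiber dimensions of coherent quotients of $\Lambda/q^a$, so they are upper semicontinuous. Their sum is $a(e-1)$.
\end{proof}

A \emph{wedge} is a multi-arc over $k[[s]]$ such that the closed point maps to $b$ and $q\equiv t^e$ modulo $s$. By Weierstrass preparation, it amounts to a morphism
$$\gamma\colon\Spec\big(\cR\otimes_{\OO(B)[t]}k[[s,t]]\big)\to X$$
such that $s$ does not divide $\Nm(g(\gamma))$. Its \emph{special fiber} is a multi-arc over $k$. Its \emph{generic fiber} is a multi-arc over the algebraic closure $K$ of $k((s))$.

\begin{lemma}\label{localize}
Let $C\subseteq M$ be constructible and let $(q_0,\gamma_0)$ be a closed point of $\overline C$ over $b$. If $0$ is a root of $q_0$ of multiplicity $e'$, then there is a wedge of degree $e'$ whose special fiber is the restriction of $\gamma_0$ to this root, and whose generic fiber is the restriction of a $K$--point of $C$ to a set of roots containing $0$.
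\end{lemma}

\begin{proof}
Choose a $k[[s]]$--point $(q,\gamma)$ of $\overline C$ centered at the given point, with generic point in $C$. By Hensel's lemma $q=q'q''$, where $q'\equiv t^{e'}$ modulo $s$ and $q''(0)$ is a unit. Then $q'(0)=0$ and $\Lambda$ splits accordingly. We restrict $\gamma$ to the factor that corresponds to $q'$.
\end{proof}

\section{Dimension estimates}

Suppose that $\mu\colon U\to X$ is the blow-up of an ideal containing a power of $g$, that $U$ is nonsingular, and that $\mu^{-1}(g=0)$ is a simple normal crossing divisor with components $G_1,\ldots,G_p$. Let $\kappa_i$ be the order along $G_i$ of $dx=dx_1\wedge\cdots\wedge dx_n$.

By a \emph{boundary} on $X$ we will mean an effective $\QQ$--divisor $\Theta$, supported in $(g=0)$, such that $\OO(r(K_X+\Theta))$ has a generator $\omega$ for some $r>0$. Write $(dx)^{\otimes r}=j\omega$. The function $j$ is regular and divides a power of $g$. On $X_{\rm reg}$ it is divisible by the $r$th power of the Jacobian of $x$, because $\Theta$ is effective. On $U$ we have
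\begin{equation}\label{kappa}
\kappa_i+1=\tfrac1r\ord_{G_i}(j)+a(G_i;X,\Theta),
\end{equation}
where $a(\,\cdot\,)$ denotes the log discrepancy.

From now on $l$ is taken sufficiently large after $e$ and the other data have been fixed. Along our arcs $g$ has order less than $e$. Hence their lifts to $U$ are determined, to any prescribed finite order, by their truncations modulo $q^{l-1}$.

\begin{lemma}\label{lower}
Let $J^{\rm reg}\subseteq J$ be the open set of multi-jets with values in $X_{\rm reg}$. All its components have dimension at least $\dim B+nD$. At a closed point $\gamma\in J^{\rm reg}$, the fiber of $\rho$ has dimension at most $\ell_{\gamma^\sharp}(j)/r$.
\end{lemma}

\begin{proof}
The pairs consisting of $q$ and a morphism $\Spec\Lambda/q^l\to X_{\rm reg}$ form a smooth $B$--scheme of relative dimension $e-1+nD$. Locally, $J^{\rm reg}$ is cut out in it by $e-1$ equations.

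On a fiber of $\rho$, the point of $B$, the polynomial $q$ and $x(\gamma)$ are fixed. So the tangent space of the fiber lies in the kernel of the differential $\gamma^*T_X\to(\Lambda/q^l)^n$ of $x$. This kernel has the same dimension as the cokernel. The cokernel is killed by $q^{l-1}$, so it can be computed with $\gamma^\sharp$ over $\Lambda$. Its length is then the colength of the Jacobian determinant, which is at most $\ell_{\gamma^\sharp}(j)/r$.
\end{proof}

Assume now that the fiber $\cR_b$ has nonzero discriminant over $k[t]$, and let $\delta$ be the order of this discriminant at $t=0$. Consider a closed point $\gamma$ of $M$ over $b$ with $q=t^e$. The ring $\Lambda$ is reduced, its normalization $\widetilde\Lambda$ is a product of power series rings, and $\dim_k\widetilde\Lambda/\Lambda\leq\delta$. Thus $\gamma$ gives finitely many arcs, and they lift to $U$. We denote by $\nu_i(\gamma)$ the sum of their orders along $G_i$. Then
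\begin{equation}\label{degree}
e-1=\sum_i\ord_{G_i}(g)\,\nu_i(\gamma).
\end{equation}

\begin{lemma}\label{upper}
Let $Z_0\subseteq M$ be a nonempty closed subset, all of whose points lie over $b$ and have $q=t^e$. There is a closed point $\gamma\in Z_0$ such that for every boundary $\Theta$,
$$\dim Z_0\leq nD+n\delta-\tfrac1r\ell_\gamma(j)-\sum_{i=1}^pa(G_i;X,\Theta)\,\nu_i(\gamma).$$
Suppose moreover that $\cR=k[t]$, that $G_0$ is another prime divisor with $G_0+\cdots+G_p$ simple normal crossing, and that an integer $L$ has been fixed before $l$. Then we may also subtract $\min\{L,\ord_\gamma G_0\}$ from the right-hand side.
\end{lemma}

\begin{proof}
The map $x\colon Z_0\to(\Lambda/t^{le})^n$ has finite fibers, since $x(\gamma)$ is a polynomial lift and $x$ is \'etale where $g\neq0$. The linear map from $(\Lambda/t^{le})^n$ to $(\widetilde\Lambda/t^{le})^n$ has kernel of dimension at most $n\delta$. Its target has dimension $nD$, and is a product of jet schemes of $\AAA^n$, one for each branch.

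Consider one branch, with parameter $\tau$, and jets modulo $\tau^m$. The jets on $U$ with prescribed orders $\nu_i$ along the $G_i$ form a set of codimension $\sum\nu_i$, if it is nonempty. Along such a jet $\eta$ the Jacobian of $x$ has order $o=\sum\kappa_i\nu_i$. Since $m$ is large, the jets congruent to $\eta$ modulo $\tau^{m-o}$ lie in the same set. They form a torsor under $\eta^*T_U\otimes(\tau^{m-o})/(\tau^m)$, on which $x$ is affine linear (compare \cite[Proposition 4.4]{EM2}). Diagonalizing the differential of $x$ shows that the linear part has kernel of dimension $o$. Therefore the image of our set in the jets of $\AAA^n$ has codimension at least $\sum(\kappa_i+1)\nu_i$. Requiring order at least $\nu_0\leq L$ along $G_0$ adds $\nu_0$ to this bound.

By (\ref{degree}), only finitely many systems of orders occur on $Z_0$. We choose $\gamma$ for which the resulting bound on the dimension is largest, add over the branches, and use (\ref{kappa}).
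\end{proof}

\section{The Smoothing Theorem}

We return to characteristic zero. A variety $X$ is \emph{of klt type} if $(X,\Theta)$ is klt for some effective $\QQ$--divisor $\Theta$.

\begin{theorem}\label{smoothing}
Let $X$ be of klt type and let $\Sigma\supseteq X_{\rm sing}$ be a closed subset of codimension at least two. Let $\alpha\colon B\to X$ be a morphism from a nonsingular curve with $\alpha(B)\not\subseteq\Sigma$, and write $\alpha(u)$ for its expansion in a local parameter $u$ at a point $b$. There are $N\geq1$ and $\phi\colon\Spec k[[s,t]]\to X$ such that $\phi(s,0)=\alpha(s^N)$ and $\phi^{-1}(\Sigma)$ is contained in the closed point.
\end{theorem}

\begin{proof}
We first construct a possibly singular surface containing $\alpha$ that meets $\Sigma$ in finitely many points. After shrinking $X$ and $B$, we are in the setting of \S 3, with a boundary $\Theta$ such that all $a_i=a(G_i;X,\Theta)$ are positive, and with $\Sigma\subseteq(g=0)$.

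Fix a point of $\alpha(B)\smallsetminus\Sigma$. A general linear projection $\pi\colon X\to\AAA^n$ is finite, is \'etale at this point, and sends it outside $\pi(\Sigma)$. Since $X$ is Cohen--Macaulay, $\OO(X)$ is projective over $\OO(\AAA^n)$, hence free. For a general $\xi\in k^n$, put
$$\Spec\cR=\{(b',t,v)\in B\times\AAA^1\times X\mid\pi(v)=\pi(\alpha(b'))+t\xi\}.$$
Let $\gamma_1$ be its projection to $X$, and let $z$ be the section $b'\mapsto(b',0,\alpha(b'))$.

The algebra $\cR$ is free over $\OO(B)[t]$. As $\xi$ is general, neither its discriminant nor $\Nm(g(\gamma_1))$ vanishes identically over $b$. The triples $(b',t,\xi)$ with $t\neq0$ and $\pi(\alpha(b'))+t\xi\in\pi(\Sigma)$ form a set of dimension at most $n$. Together with the choice of $\pi$, this shows that $\gamma_1^{-1}(\Sigma)$ is finite. Shrinking $B$, we may assume that $\gamma_1^{-1}(\Sigma)$ lies over $b$, that $u$ is regular and vanishes only at $b$, and that $\Spec\cR\to B\times\AAA^1$ is \'etale at $z(b')$ for $b'\neq b$.

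\smallskip
Next we bound the degree of certain wedges in positive characteristic. Spread out all these data over a finitely generated subring $R_0$ of $k$, so that the stated properties and the numbers $a_i$, $\ord_{G_i}(g)$ and $\delta$ are the same on all fibers. Fix a closed point of $\Spec R_0$ whose residue field has $Q$ elements, and work over its algebraic closure. Let $\Fr$ denote the $Q$--power Frobenius endomorphisms.

Consider the wedges with nonconstant map to $B$, whose generic fiber avoids $\Sigma$, and which satisfy
\begin{equation}\label{marked}
\gamma\circ z=\alpha\circ\Fr.
\end{equation}
One such wedge is given by $\Fr\circ\gamma_1$. We choose one of minimal degree $e$, and claim that
\begin{equation}\label{bound}
e\leq1+n(1+\delta)\cdot\max_i\frac{\ord_{G_i}(g)}{a_i}.
\end{equation}

Let $V\subseteq J^{\rm reg}$ consist of the multi-jets over $B\smallsetminus\{b\}$ that avoid $\Sigma$ and satisfy (\ref{marked}). Locally this imposes $n$ equations. Take a component of $V$ containing the generic fiber of our wedge, and let $Z\subseteq M$ be the closure of its image under $\rho$. By Lemma~\ref{length}, $\ell_\gamma(j)$ has a constant value $\ell$ on $Z$, and Lemma~\ref{lower} gives
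$$\dim Z\geq1+nD-n-\ell/r.$$
The fiber $Z_0$ of $Z$ over $b$ is nonempty, because of our wedge. Hence $\dim Z_0\geq\dim Z-1$. By Lemma~\ref{localize} and the minimality of $e$, we have $q=t^e$ everywhere on $Z_0$. Lemma~\ref{upper} now gives a point with $\sum a_i\nu_i\leq n+n\delta$, and (\ref{bound}) follows from (\ref{degree}).

\smallskip
Finally, we let $Q$ grow. By (\ref{bound}), one value of $e$ occurs for a dense set of closed points of $\Spec R_0$. Form $J_{e,3}$ over $R_0$. Let $H\subseteq J_{e,3}\times_{R_0} B$ be the locally closed set of those $(b',q,\gamma,b'')$ such that $b'\neq b$, $b''\neq b$, $\gamma$ avoids $\Sigma$, and $\gamma(z(b'))=\alpha(b'')$. On its closure $\overline H$ we have the functions $u'=u(b')$ and $u''=u(b'')$.

There is a $k$--point of $\overline H$ with $u''=0$ and $u'\neq0$. Otherwise, by the Nullstellensatz, $u''$ divides some power $(u')^a$ after inverting an element of $R_0$. Our minimal wedges give arcs on $\overline H$ along which $u'$ has finite positive order and $u''=(u')^Q$. For $Q>a$ this is a contradiction.

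Choose a $k[[s]]$--point of $\overline H_k$ centered at this $k$--point, with generic point in $H_k$. Lemma~\ref{newton} turns it into a multi-arc $(q,\gamma)$ over $k[[s]]$. Since $u'$ is now a unit, the completion of $\cR\otimes k[[s]]$ along $z$ is $k[[s,t]]$. Let $\phi$ be the restriction of $\gamma$ to this completion. The series $u''$ has finite positive order, so after changing the parameter $s$ we get $\phi(s,0)=\alpha(s^N)$. On $\phi^{-1}(\Sigma)$ the function $g$ vanishes, hence so does $q$. Since the generic multi-jet avoids $\Sigma$, so does $s$. The only common zero of $q$ and $s$ is the closed point.
\end{proof}

\section{Log discrepancies via wedges}

In the rest of the paper $B$ is a point and $\cR=k[t]$. Let $X$ be a normal affine variety, $\sigma$ a regular function whose divisor is a prime divisor $X_0$, and $F\neq X_0$ a divisor over $X$, with center $c(F)$. We choose $g$ nonzero at the generic point of $X_0$, and vanishing on $(X_0)_{\rm sing}$ and on $c(F)$. We choose $U$ as in \S 3, such that $F$ is one of the $G_i$ and the strict transform $G_0$ of $X_0$ has simple normal crossings with them. Put $m_i=\ord_{G_i}(\sigma)$.

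An arc has \emph{type $F$} if its lift to $U$ has order one along $F$ and order zero along the other $G_i$ with $i\geq1$. The generic fiber of a wedge consists of arcs $\gamma_c\colon\Spec K[[\tau]]\to X$, where $c$ is a root of $q$ and $\tau=t-c$. We call the wedge \emph{admissible} if each $\gamma_c$ is the restriction to $\epsilon=0$ of a morphism $\widetilde\gamma_c\colon\Spec K[[\epsilon,\tau]]\to X$ with the following properties.
\begin{enumerate}
\item[a)] For $c\neq0$, the inverse image of $X_{\rm sing}$ is contained in the closed point.
\item[b)] For $c=0$, the inverse image of $X_{\rm sing}$ is contained in $(\tau=0)$, and the induced arc over $K((\epsilon))$ has type $F$.
\end{enumerate}
The constant deformation satisfies a) if $\gamma_c$ is centered in $X_{\rm reg}$, and satisfies b) if $\gamma_0$ has type $F$.

\begin{proposition}\label{key}
Suppose that there is an admissible wedge of degree $e_0$ whose special fiber has order at least $L$ along $\sigma$. Then there is an arc on $U$ centered over $c(F)$, whose orders $\nu_i$ along the $G_i$ satisfy
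$$\sum_{i\geq1}\nu_i<e_0,\qquad\nu_0+\sum_{i\geq1}m_i\nu_i\geq L,$$
and, for every boundary $\Theta$,
\begin{equation}\label{keyineq}
\sum_{i\geq1}a(G_i;X,\Theta+X_0)\,\nu_i\leq a(F;X,\Theta).
\end{equation}
Here $\nu_0$ may be infinite.
\end{proposition}

\begin{proof}
Among the admissible wedges with order at least $L$ along $\sigma$ on the special fiber, take one of minimal degree $e$. Put $e_1=1+\ord_F(g)$. Let $V$ parametrize the triples consisting of
\begin{itemize}
\item a monic polynomial $q''$ of degree $e-e_1$ with $q''(0)\neq0$;
\item a jet $\Spec k[t]/(t^{le_1})\to U$ of type $F$;
\item a morphism $\gamma''\colon\Spec k[t]/(q'')^l\to X_{\rm reg}$ with $g(\gamma'')=q''\cdot(\text{unit})$.
\end{itemize}
Setting $q=t^{e_1}q''$ gives a morphism $V\to J$. Counting as in Lemma~\ref{lower}, every component of $V$ has dimension at least $(nle_1-1)+nl(e-e_1)=nD-1$.

The special fiber of our wedge lies in the closure of the image of $V$. To see this, write $t\cdot g(\widetilde\gamma_c)$ as a unit times a Weierstrass polynomial $q_c\in K[[\epsilon]][t-c]$. The $q_c$ are pairwise comaximal. Hence their product and the $\widetilde\gamma_c$ define a $K[[\epsilon]]$--point of $J$. By a) and b), its generic point lies in the image of $V$. Its closed point is the generic fiber of the wedge, which in turn specializes to the special fiber.

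Choose a component of $V$ whose image has this special fiber in its closure, and let $Z$ be the closure of its image in $M$. Given $\Theta$, let $\ell$ be the constant value of $\ell_\gamma(j)$ on $Z$. We bound the fibers of $V\to M$ by the tangent space argument in Lemma~\ref{lower}, applied on $U$ at the root $0$ and on $X_{\rm reg}$ at the other roots. By (\ref{kappa}), the root $0$ contributes $\frac1r\ord_F(j)+a(F;X,\Theta)-1$. The others contribute at most $\frac1r(\ell-\ord_F(j))$. Therefore
$$\dim Z\geq nD-\ell/r-a(F;X,\Theta).$$

Let $Z_0\subseteq Z$ be defined by the $L$ equations saying that $\sigma(\gamma)\equiv0$ modulo $t^L$. It is nonempty, so $\dim Z_0\geq\dim Z-L$. By Lemma~\ref{localize}, a point of $Z_0$ with $q\neq t^e$ would give an admissible wedge contradicting the minimality of $e$. We may therefore apply Lemma~\ref{upper}, with $\delta=0$, and we obtain an arc in $Z_0$ such that
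$$\min\{L,\nu_0\}+\sum_{i\geq1}a(G_i;X,\Theta)\,\nu_i\leq a(F;X,\Theta)+L.$$
By the definition of $Z_0$ we have $L\leq\min\{L,\nu_0\}+\sum_{i\geq1}m_i\nu_i$, and (\ref{keyineq}) follows. The bound on $\sum\nu_i$ comes from (\ref{degree}). Finally, the condition that the arc at the root $0$ be centered in $c(F)$ is closed, so it holds on all of $Z$.
\end{proof}

\section{Inversion of Adjunction}

We begin with some standard reductions. Let $(A,\Delta)$ be lc, let $S$ be an lc stratum, and let $W\subseteq A$ be closed and not contain the image of $S$. Blowing up away from the generic point of $S$, we may assume that the inverse image of $W$ on the log resolution is a union of divisors $E_i$ having simple normal crossings with $\Delta'$. Then
\begin{equation}\label{snc}
\mld(W;A,\Delta)=\min_ia(E_i;A,\Delta),\qquad
\mld(W;S,\Delta_S)=\min_{E_i\cap S\neq\emptyset}a(E_i;A,\Delta).
\end{equation}
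This has three consequences.

First, $\mld(W;A,\Delta)\leq\mld(W;S,\Delta_S)$, so our task is to prove
\begin{equation}\label{goal}
\mld(W;S,\Delta_S)\leq a(F;A,\Delta)
\end{equation}
for suitable divisors $F$ centered in $W$. Second, $\mld(W;S,\Delta_S)$ does not change if $S$ is replaced by the exceptional divisor of its blow-up. We may thus assume that $S=E$ is an \emph{lc place}, that is, a divisor with $a(E;A,\Delta)=0$. The log discrepancies of $(E,\Delta_E)$ are defined by a residue, and do not depend on the model. Third, both sides of (\ref{goal}) are continuous in $\Delta$. The conditions that the pair is lc, that $E$ is an lc place, and that $K_A+\Delta\sim_{\RR,f}0$ hold on a rational polytope containing $\Delta$. Hence in proving (\ref{goal}) we may assume that $\Delta$ is a $\QQ$--divisor.

\begin{proposition}\label{local}
Let $A$ be of klt type and $(A,\Delta)$ an lc pair with rational coefficients. Let $E$ be an lc place, $W$ a closed subset not containing $c(E)$, and $F$ a divisor over $A$ with $c(F)\subseteq W$. Suppose that one of the following holds:
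\begin{enumerate}
\item[1)] $c(F)$ meets both $A_{\rm reg}$ and $c(E)$.
\item[2)] $E$ is a $\QQ$--Cartier divisor on $A$ containing $c(F)$, and there is a plt pair $(A,\Gamma)$ with rational coefficients and $\lfloor\Gamma\rfloor=E$.
\end{enumerate}
Then $\mld(W;E,\Delta_E)\leq a(F;A,\Delta)$.
\end{proposition}

\begin{proof}
We replace $A$ by a small affine neighborhood of a point $o\in c(F)\cap c(E)$, on which the $\QQ$--Cartier divisors that we use are $\QQ$--linearly trivial. Let $\mathfrak a_i=\{h\in\OO(A)\mid\ord_E(h)\geq i\}$ and
$$X=\Spec\bigoplus_{i\in\ZZ}\mathfrak a_i\sigma^{-i}.$$
A convex combination of $\Delta$ and a klt boundary gives a klt pair $(A,\Gamma_1)$ with $a(E;A,\Gamma_1)<1$. By \cite[Corollary 1.4.3]{BCHM}, $E$ is then a divisor on a model of Fano type over $A$. Hence the above algebra is finitely generated, again by \cite{BCHM}.

The variety $X$ is normal, and $X\to A\times\AAA^1$ is an isomorphism where $\sigma\neq0$. The divisor $X_0=\dv(\sigma)$ is prime, since its ring $\bigoplus\mathfrak a_i/\mathfrak a_{i+1}$ is a domain. Its valuation is $\sum h_i\sigma^i\mapsto\min_i(\ord_E(h_i)+i)$, which is obtained by blowing up $E\times0$.

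If $K_A+\Theta\sim_\QQ0$, let $\Theta_X$ be the closure of $\Theta\times\GG$ in $X$. As $X_0$ is principal, $K_X+\Theta_X\sim_\QQ0$. Comparing coefficients along $X_0$ gives, for every divisor $G$ over $X$,
\begin{equation}\label{rees}
a(G;X,\Theta_X+X_0)=a(G;A\times\AAA^1,\Theta\times\AAA^1+A\times0)-a(E;A,\Theta)\ord_G(\sigma).
\end{equation}
Taking $\Theta=\Gamma_1$ shows that $(X,(\Gamma_1)_X)$ is klt. Taking $\Theta=\Delta$ shows that $(X,\Delta_X+X_0)$ is lc and crepant to $(A\times\AAA^1,\Delta\times\AAA^1+A\times0)$.

We apply \S 5 to the divisor $F_X=F\times\GG$, for which $a(F_X;X,\Theta_X)=a(F;A,\Theta)$. We take $g$ to vanish also on the boundaries in use and on the inverse image of $W$. We take $U$ such that the inverse image of $W$ is a union of divisors $G_i$ with $i\geq1$.

\emph{It is enough to obtain from Proposition~\ref{key} an arc with $\nu_0>0$.} Indeed, its center lies on $G_0$ and on some $G_i$ over $W$. All the terms in (\ref{keyineq}) for $\Delta_X$ are nonnegative, so $a(G_i;X,\Delta_X+X_0)\leq a(F;A,\Delta)$. Thus a component of $G_i\cap G_0$ is a divisor over $X_0$, lying over $W$, with log discrepancy at most $a(F;A,\Delta)$. Since $X_0$ is obtained by blowing up the stratum $E\times0$, the second consequence of (\ref{snc}) gives the proposition.

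\smallskip
\emph{Case} 1). For $i>0$ the elements of $\mathfrak a_i$ vanish at $o$. Hence the closure of $\{o\}\times\GG$ meets $X_0$, and so does $c(F_X)$. Choose a curve $\alpha$ in $c(F_X)$, centered on $X_0$, whose generic point is in $A_{\rm reg}\times\GG$. Apply Theorem~\ref{smoothing} with
$$\Sigma=X_{\rm sing}\cup(X_0\cap(g=0)).$$
The function $\sigma(\phi)$ vanishes at the origin, but not along $t=0$. Let $(\beta_1(t),\beta_2(t))$ parametrize a branch of its zero locus. Then $\beta_2\neq0$. The arc $\phi(\beta_1,\beta_2)$ lies in $X_0$ and is not contained in $\Sigma$, so $g$ has finite order along it. For $m\geq 1$ we get a wedge
$$\gamma(s,t)=\phi\big(s+\beta_1(t^m),\,\beta_2(t^m)\big).$$
Its special fiber lies in $X_0$ and its generic fiber lies in $X_{\rm reg}$. The arc $\gamma_0$ is constant modulo $t^m$, and is centered on $c(F_X)$.

We check b) when $m$ is so large that being of type $F_X$ depends only on the jet modulo $t^m$. The jets of type $F_X$ on $X_{\rm reg}$ form a constructible set $C$ that dominates $c(F_X)$ and is invariant under rescaling $t$. As in \cite[\S 3]{EM2}, $\overline C$ contains the constant jets at all points of $c(F_X)\cap X_{\rm reg}$. Choose a $K[[\epsilon]]$--point of $\overline C$ centered at the jet of $\gamma_0$, with generic point in $C$. Adding to it, in \'etale coordinates, the terms of $\gamma_0$ of degree at least $m$ gives the required deformation.

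Thus $\gamma$ is admissible, and Proposition~\ref{key} applies for every $L$ with the same $e_0$. For large $L$ we get $\nu_0>0$.

\smallskip
\emph{Case} 2). Write $wE=\dv(h)$. Then $\mathfrak a_i^w\subseteq(h^i)$ for $i\geq0$, and $h\sigma^{-w}$ is regular on $X$. For $\Theta=\Gamma-E$, formula (\ref{rees}) becomes
$$a(G;X,\Theta_X+X_0)=a(G;A\times\AAA^1,\Gamma\times\AAA^1+A\times0)+\tfrac1w\ord_G(h\sigma^{-w}).$$
Both terms are nonnegative. The first vanishes only for the valuations that are monomial in $E$ and $\sigma$, so the sum vanishes only for $G=X_0$. Hence (\ref{keyineq}) for $\Theta_X$ bounds $\sum_{i\geq1}\nu_i$ independently of $L$. It remains to find admissible wedges for arbitrarily large $L$.

Let $\alpha(u)$ be the image in $A$ of a general curve transverse to $F$. Since $h$ vanishes at its center, $\mathfrak a_i$ has order at least $i/w$ along $\alpha$. It follows that for power series $u$ and $\sigma\neq0$ vanishing at the origin, with $\sigma^w$ dividing $u$, the map $(\alpha(u),\sigma)$ lifts to $X$. Apply Theorem~\ref{smoothing}, with $\Sigma=X_{\rm sing}$, to the curve $\tau\mapsto(\alpha(\tau^w),\tau)$. We get $\phi$ and $N$. For $L$ divisible by $N$, put
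$$\gamma(s,t)=\big(\alpha(t(t-s)^{wL}),\ \lambda(t-s)^L\big).$$
For general $\lambda\in k^*$ the function $g$ is nonzero along $s=0$. So this is a wedge, and $\sigma$ has order $L$ on its special fiber.

The arc at $t=0$ has type $F_X$, and the arcs at the roots different from $0$ and $s$ lie in $A_{\rm reg}\times\GG$. At $t=s$, use the parameter $\tau'=(t-s)t^{1/wL}$. The arc becomes $(\alpha(\tau'^{\,wL}),v\tau'^{\,L})$ for a unit $v$. The deformation $v\cdot\phi(\tau'^{\,L/N},\epsilon)$, where $v$ acts through the $\GG$--action on $X$, satisfies a). Hence $\gamma$ is admissible.
\end{proof}

To pass to Theorem~\ref{thm2} we use the following consequence of \cite[Theorems 1.1 and 1.9]{Bi} and \cite{BCHM}. Suppose that $A$ is $\QQ$--factorial, klt and projective over $T$, that $\Delta_1,\Delta_2$ are effective $\QQ$--divisors, and that $K_A+\Delta_1+\Delta_2$ is lc and $\QQ$--linearly trivial over $T$. Then the $(K_A+\Delta_1)$--MMP over $T$ with scaling of an ample divisor ends with a minimal model or a Mori fiber space.

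\begin{proof}[Proof of Theorem~\ref{thm2}]
We must prove (\ref{goal}) when $c(F)$ lies in $f^{-1}W$ and its generic point $\eta$ is a nonsingular point of $A$. We assume that $\Delta$ is rational and that $S=E$ is a divisor.

Take a resolution that is an isomorphism over $A_{\rm reg}$, and run the MMP for its canonical divisor over $A$. The result is $\QQ$--factorial and terminal, and is still isomorphic to $A$ over $A_{\rm reg}$. The crepant pull-back of $\Delta$ is effective by the negativity lemma. We replace $A$ by this model. If $\eta\in c(E)$, we conclude by Proposition~\ref{local}. Otherwise we extract $E$, if it is exceptional, by applying \cite[Corollary 1.4.3]{BCHM} to $(A,(1-\varepsilon)\Delta)$. Since $A$ is $\QQ$--factorial, this changes nothing outside $c(E)$. We may therefore assume that $A$ is $\QQ$--factorial and klt, and that $E$ is a divisor on $A$.

Run the MMP over $T$ for $K_A+\Delta-E\sim_{\QQ,f}-E$. Each step is crepant for $K_A+\Delta$ and does not contract $E$. It is also a step for the klt pair with boundary $(1-\varepsilon)(\Delta-E)$, so all the models are klt. We follow $\eta$ for as long as it stays outside the exceptional loci.

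Suppose that $\eta$ survives to a model on which $-E$ is nef over $T$. Then $E$ contains every fiber that it meets, because the fibers are connected. Hence $\eta\in E$, and Proposition~\ref{local} applies.

Otherwise we reach a model, still denoted by $A$ and nonsingular at $\eta$, on which $\eta$ is in the exceptional locus of an extremal contraction $h\colon A\to T'$, possibly of fiber type. Since $E$ is $h$--ample, $h(c(F))\subseteq h(E)$. Shrink $T'$ around a point $o\in h(c(F))$ so that it is affine and $K_A+\Delta\sim_\QQ0$. Take an ample Cartier divisor $H$ and form the cone
$$C=\Spec\bigoplus_{i\geq0}H^0(A,iH).$$
Let $\psi\colon C'\to A$ be the total space of $\OO(-H)$, with zero section $A_0$. The morphism $C'\to C$ is projective, birational, and an isomorphism outside $A_0$. For a divisor $\Theta$ on $A$,
$$K_{C'}+\psi^*\Theta+(1-\lambda)A_0\sim_\QQ \psi^*(K_A+\Theta+\lambda H).$$
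With $\Theta=\Delta$ and $\lambda=0$, the left-hand side is the pull-back of an lc pair $(C,\Delta_C)$. Since $-(K_A+(1-\varepsilon)(\Delta-E))$ is ample, we can also make the right-hand side trivial with $(A,\Theta)$ klt and $0<\lambda\ll1$. Hence $C$ is of klt type.

Pulling back by $\psi$ gives divisors $E_C$ and $F_C$ over $C$ with the same log discrepancies as $E$ and $F$. By (\ref{snc}), $E_C$ and $E$ have the same minimal log discrepancy over $W$. The center of $F_C$ meets $C_{\rm reg}$, and both centers contain the vertex over $o$. We conclude by applying Proposition~\ref{local} to $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $F$ compute $\mld(W;A,\Delta)$. We may work in an affine neighborhood of a point of $c(F)$, and assume that $S=E$ is a divisor. Case ii), which includes the nonsingular case, is Theorem~\ref{thm2} applied to the resolution, with $T=A$.

For i), write $A=(f_1=\cdots=f_c=0)$ in a nonsingular variety $\widetilde A$, with $c$ the codimension. As $\Delta$ is effective and $\RR$--Cartier, locally $\Delta=\sum d_i\dv(h_i)|_A$ with $d_i>0$ and $h_i$ regular on $\widetilde A$. Put $\widetilde\Delta=\sum\dv(f_i)+\sum d_i\dv(h_i)$. The partial intersections of the $\dv(f_i)$ are normal near $A$. Inversion of adjunction for log canonicity \cite{Ka1}, applied $c$ times, shows that $(\widetilde A,\widetilde\Delta)$ is lc near $A$.

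Choose a log resolution of this pair that is an isomorphism at the generic point of $A$, and such that $E$ is a divisor on the strict transform $A'$ of $A$. Then $A'$ is an lc stratum, crepant to $(A,\Delta)$. Since $E$ has coefficient one in $\Delta_{A'}$, it is an lc stratum as well. By the nonsingular case, both $\mld(W;A,\Delta)$ and $\mld(W;E,\Delta_E)$ equal $\mld(W;\widetilde A,\widetilde\Delta)$.

For iii), suppose first that $a(F;A,\Delta)<1$. Pass to the terminal model as in the previous proof, and extract $F$ by \cite[Corollary 1.4.3]{BCHM}. The crepant boundary is effective and the center of $F$ is now a divisor, so Theorem~\ref{thm2} applies. If $a(F;A,\Delta)=1$, let $H$ be defined by a general element of the ideal of $W$. For small $\varepsilon>0$ the pair $(A,\Delta+\varepsilon H)$ is lc, has $E$ as an lc place, and falls under the case just treated. We let $\varepsilon$ tend to zero in (\ref{snc}).

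For iv), we may take $\Delta$ and $\Gamma$ rational. A $\QQ$--factorial dlt modification of $(A,\Gamma)$ is plt, with reduced boundary $E$, and it has no exceptional divisor other than possibly $E$. Removing $E$ from its boundary gives a klt pair. Its MMP over $A$ ends with a model on which $-E$ is nef. There $E$ contains all the fibers over $W$, and the crepant pull-back of $\Delta$ is effective. We apply case 2) of Proposition~\ref{local}.
\end{proof}

\begin{example}\label{ex1}
The following is a variant of the construction in \cite{NS2}, with a non-normal divisor. For $d\geq2$, let $A$ be the quotient of $\AAA^{d+2}$ by $(u,v,z)\mapsto(u,-v,-z)$, where $z=(z_1,\ldots,z_d)$. It is terminal, and it is Gorenstein for odd $d$. For $0\leq\lambda<1$ consider the lc boundary
$$\Delta=\dv(u^2-v^2)+\tfrac\lambda2\dv(z_1^2+\cdots+z_d^2).$$
The normalization $S$ of the first divisor is the hyperplane $u=v$, and $\Delta_S=\dv(u)+\frac\lambda2\dv(\sum z_i^2)$. Hence $\mld(0;S,\Delta_S)=d-\lambda$. On the other hand, the toric divisor with weights $(1,\frac12,\ldots,\frac12)$ has log discrepancy $(d+1-\lambda)/2<d-\lambda$. For $d=2$ this number tends to one as $\lambda$ tends to one.
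\end{example}

\begin{example}
Even on $\AAA^3$, one cannot replace the stratum by the center with its discriminant divisor. Take $\Delta=\frac12\dv\big((x^2-zy^2)(x^2-2zy^2)\big)$, and let $E=\mathbf P^1\times\AAA^1$ be obtained by blowing up the $z$--axis. Then $\Delta_E$ is one half of a curve with a tacnode over $z=0$, and $\mld(0;E,\Delta_E)=1$. The log canonical threshold of the fiber $z=0$ is $\frac12$, so the discriminant on the axis gives the value $\frac12$.
\end{example}

\section{Appendix}

We explain how Corollary~\ref{cor} follows from Theorem~\ref{thm1}. Wedging with $df_1\wedge\cdots\wedge df_c$, for $f_i\in I_X$, gives a map
$$\big(\textstyle\bigwedge^cI_X/I_X^2\big)^{\otimes r}\otimes\OO(rK_X)\to\OO(rK_A)|_X$$
on $X_{\rm reg}$, and hence on $X$ by normality. We define $\frd_r$ by writing its image as $\frd_r\cdot\OO(rK_A)|_X$. If $A$ is nonsingular, then $\frd_r\cdot I_{Z_r}={\rm Jac}_X^r$ in the notation of \cite{EM2}. So $\frd_r$ and $J_r$ have the same integral closure by \cite[Corollary 9.4]{EM2}.

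\begin{proof}[Proof of Corollary~\ref{cor}]
We may assume that $A$ is affine. For large $m$, let $\Gamma$ be $c/m$ times the sum of the divisors of $m$ general elements of $I_X$. Represent $Y$ in the same way by a divisor $\Gamma_Y$, and put $\Delta=\Gamma+\Gamma_Y$. By Bertini's theorem on log resolutions, these replacements change neither side of the formula. Let $E$ be the divisor obtained by blowing up the generic point of $X$. It has log discrepancy zero for $\Gamma$ and for $\Delta$.

Take a log resolution $X'\to X$ of $\frd_r$, $Y|_X$ and $W$, on which the pull-back of $I_X/I_X^2$ modulo torsion is a vector bundle $\mathcal N$. Let $\Theta$ be the crepant pull-back of the boundary $\frac1rV(\frd_r)$. The projective bundle $\psi\colon\mathbf P(\mathcal N)\to X'$ is birational to $E$.

Let $f_1,\ldots,f_c\in I_X$ give a local basis of $\mathcal N$, and let $\omega$ generate $\OO(rK_A)$. Along $X$ write $\omega=(df_1\wedge\cdots\wedge df_c)^{\otimes r}\wedge\theta$. By the definition of $\frd_r$, the divisor of $\theta$ on this open subset of $X'$ is $-r\Theta$. With $u_i=f_i/f_1$, the residue of $\omega/f_1^{rc}$ along $E$ is $(du_2\wedge\cdots\wedge du_c)^{\otimes r}\wedge\theta$. Therefore $(E,\Delta_E)$ is crepant birational to
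$$\Big(\mathbf P(\mathcal N),\ \psi^*(\Theta+\Gamma_Y|_{X'})+\frac cm\sum_{i=1}^mH_i\Big),$$
where the $H_i$ are general members of a base point free linear system. It follows that
$$\mld(W;E,\Delta_E)=\mld\big(W;X,\tfrac1rV(\frd_r)+Y|_X\big).$$

If this number is $-\infty$, then $(A,\Delta)$ is not lc near $W$, and the corollary holds. Otherwise, after shrinking around $W$, the pair $(E,\Delta_E)$ has nonnegative log discrepancies. Inversion of adjunction for log canonicity along lc centers (\cite{Ha}, \cite[Theorem 5.4]{FH}) then says that $(A,\Delta)$ is lc near $X$.

Under the first two hypotheses we conclude by cases i) and ii) of Theorem~\ref{thm1}. Under the third, the above computation with $Y=0$ shows that all the coefficients of $\Gamma_E$ are less than one. By the Koll\'ar--Shokurov connectedness theorem \cite[17.4]{K+}, $E$ is then the only divisor of nonpositive log discrepancy for $(A,\Gamma)$ near $X$. Thus case iv) applies.
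\end{proof}

\end{document}
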